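\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[british]{babel}

\newcommand{\comp}{\mathbin{;}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\newenvironment{proof}{\par\noindent PROOF: }{\hfill$\Box$\par\medskip}

\title{Demonic composition and inclusion:\\ four variables without the identity, infinitely many with it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirsch, Mikul\'as and Stokes proved that binary relations under demonic composition and inclusion have no finite axiomatisation, whether or not the identity relation is in the signature. We show that the two classes are very different. Without the identity, we give an explicit axiomatisation in four variables and prove that three variables do not suffice. Representability of finite structures is P-complete, every representable structure of size $n$ has a representation on at most $n(n+1)$ points, and quadratic growth is necessary. The axiomatisation suggested by Hirsch, Mikul\'as and Stokes is incomplete, and no set of sentences of bounded quantifier depth completes it. With the identity, no finite number of variables suffices, even for finite structures and even with counting quantifiers and infinite conjunctions. In that case representability and finite representability are both undecidable, and the finite representation property fails.
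\end{abstract}

Base sets are non-empty and relations are composed from left to right. For a binary relation $r$ and a point $x$, we write $r(x)$ for the set of $r$-successors of $x$.

\section{Introduction}

Binary relations under inclusion and ordinary (\emph{angelic}) composition $\comp$ have a simple theory. Zarecki\u{\i} \cite{Zar} proved that every ordered semigroup is isomorphic to such an algebra: adjoin an identity and send $a$ to $\{(x,y):y\leq xa\}$. Reasoning about total correctness of non-deterministic programs calls instead for \emph{demonic composition},
\[
r*t=\{(x,y)\in r\comp t: r(x)\subseteq\dom(t)\}.
\]
This operation is associative and monotone in its right argument. Enlarging its left argument can shrink the domain of the product, so the ordered semigroup axioms are no longer sound.

For a signature $S$, let $R(S)$ be the class of structures isomorphic to a set of binary relations on some base $X$, with the symbols of $S$ given their concrete meanings. Such an isomorphism is a \emph{representation}, and it is \emph{finite} if $X$ is. The constant $1'$ denotes the identity relation on $X$. In abstract structures we write $\leq$ for $\subseteq$ and juxtaposition for $*$.

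Hirsch, Mikul\'as and Stokes \cite[Section 4.1]{HMS} proved that neither $R(\subseteq,*)$ nor $R(\subseteq,*,1')$ is finitely axiomatisable. Their proof treats both classes at once, using the valid quasi-equations
\begin{equation}\label{eq:HMS}
\Bigl(s_0\leq s_n\wedge\bigwedge_{i<n}s_i\leq s_{i+1}t\Bigr)\rightarrow s_0t\leq s_nt\qquad(n<\omega).
\end{equation}
They ask in \cite[Section 5]{HMS} whether these, with partial order, associativity and right monotonicity, axiomatise $R(\subseteq,*)$. We show that they do not, we supply axioms that do, and we strengthen both halves of their theorem as follows.
\begin{center}
\begin{tabular}{l|l|l}
 & $R(\subseteq,*)$ & $R(\subseteq,*,1')$\\ \hline
variables needed in an axiomatisation & exactly four & infinitely many\\
representability of a finite structure & P-complete & undecidable\\
finite representability & the same problem & undecidable\\
points needed for $n$ elements, worst case & $\Theta(n^2)$ & infinitely many
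\end{tabular}
\end{center}
In counting variables we allow arbitrary first-order sentences, in which variables may be reused and terms nested. Both lower bounds in the first row hold already for finite structures.

The closest earlier positive result concerns the other mixed signature, angelic composition with demonic refinement. For it Hirsch and \v{S}emrl \cite{HSe} gave an infinite axiomatisation and representations of quadratic size. We take from them the idea of recovering inclusion of domains by a recursive definition, and combine it with Zarecki\u{\i}'s construction. Signatures with demonic composition and domain operations are studied in \cite{HSt,Sem}. Many known undecidability results for small signatures come from embedding partial groups \cite{HJ,HJS}. We use instead the trellis automata of Culik, Gruska and Salomaa \cite{CGS}. Our lower bounds on variables use parity arguments of the kind introduced by Cai, F\"urer and Immerman \cite{CFI}. For bounded quantifier depth in the full signature of relation algebra, see Egrot and Hirsch \cite{EH}.

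Section \ref{sec:basic} collects some facts about domains. Section \ref{sec:without} deals with $R(\subseteq,*)$: Theorem \ref{thm:rep} characterises the class, and the later subsections prove the matching lower bounds. Section \ref{sec:with} deals with $R(\subseteq,*,1')$. A single construction there gives undecidability (Theorem \ref{thm:undec}) and the absence of a finite-variable axiomatisation (Theorem \ref{thm:nfv}).

\section{Basic facts}\label{sec:basic}

We have $x\in\dom(r*t)$ if and only if $x\in\dom(r)$ and $r(x)\subseteq\dom(t)$. By induction, $r_1*\cdots*r_n$ is the restriction of $r_1\comp\cdots\comp r_n$ to the points $x$ such that
\begin{equation}\label{eq:prod}
(r_1\comp\cdots\comp r_i)(x)\subseteq\dom(r_{i+1})\qquad(1\leq i<n).
\end{equation}
So a demonic product is contained in the angelic one, and agrees with it at every point of its own domain. The two are equal if $r_1,\ldots,r_{n-1}$ are partial functions.

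A \emph{right monotone semigroup} is a semigroup $\mc A$ with a partial order such that $b\leq c$ implies $ab\leq ac$. Every member of $R(\subseteq,*)$ is one. Call $D\subseteq A$ \emph{closed} if, for all $u,v,w\in A$,
\begin{itemize}
\item[(D1)] $u\in D$ and $u\leq v$ imply $v\in D$;
\item[(D2)] $uw\in D$ implies $u\in D$;
\item[(D3)] $u\in D$, $u\leq v$ and $vw\in D$ imply $uw\in D$.
\end{itemize}
Let $D_s$ be the least closed set containing $s$.

\begin{lemma}\label{lem:sound}
Let $\theta$ be a representation of $\mc A$, let $x$ be a point of its base, and put $D(x)=\{a:x\in\dom(a^\theta)\}$. Then $D(x)$ is closed. If $(x,y)\in(uw)^\theta$, $u\leq v$ and $vw\in D(x)$, then $(x,y)\in(vw)^\theta$.
\end{lemma}
\begin{proof}
Conditions (D1) and (D2) are clear. Under the hypotheses of (D3) we have $\emptyset\neq u^\theta(x)\subseteq v^\theta(x)\subseteq\dom(w^\theta)$, so $uw\in D(x)$. For the last assertion, $(x,y)\in u^\theta\comp w^\theta\subseteq v^\theta\comp w^\theta$, and this agrees with $v^\theta*w^\theta$ at $x$.
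\end{proof}

\section{Results without the identity}\label{sec:without}

\subsection{An axiomatisation for $R(\subseteq,*)$}

What survives of left monotonicity is the condition
\begin{equation}\label{eq:star}
(s\leq uw\ \wedge\ u\leq v\ \wedge\ vw\in D_s)\ \rightarrow\ s\leq vw .
\end{equation}

\begin{thm}\label{thm:rep}
$R(\subseteq,*)$ is the class of right monotone semigroups satisfying \eqref{eq:star}. Each member with $n<\omega$ elements has a representation on at most $n(n+1)$ points.
\end{thm}
\begin{proof}
Let $\theta$ be a representation, assume the premise of \eqref{eq:star}, and let $(x,y)\in s^\theta$. By Lemma \ref{lem:sound}, $D_s\subseteq D(x)$, and hence $(x,y)\in(vw)^\theta$. So \eqref{eq:star} is necessary.

Conversely, let $\mc A$ be a right monotone semigroup satisfying \eqref{eq:star}, and adjoin a new identity $1$. Fix $s\in A$. A \emph{step} is a pair $(uw,vw)\in D_s\times D_s$, where $u\leq v$ in $A$ and $w\in A\cup\{1\}$. Let $\preceq$ be the transitive closure of the set of steps. It is reflexive on $D_s$. We claim that, for $b\in A$,
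\begin{equation}\label{eq:step}
x\preceq y\text{ and }yb\in D_s\quad\text{imply}\quad xb\in D_s\text{ and }xb\preceq yb .
\end{equation}
If $(x,y)=(uw,vw)$ is a step, then $u\in D_s$, by (D2) or because $w=1$. Since $v(wb)\in D_s$, (D3) gives $u(wb)\in D_s$, and $(u(wb),v(wb))$ is a step. The claim follows by working down a chain of steps from $y$ to $x$.

On the base $D_s\cup\{1\}$ define
\[
\theta_s(a)=\{(x,y): xa\in D_s,\ y\preceq xa\}.
\]
Thus $x\in\dom\theta_s(a)$ if and only if $xa\in D_s$. If $a\leq b$ and $xa\in D_s$, then $xa\leq xb$, so $xb\in D_s$ and $xa\preceq xb$. Hence $\theta_s$ preserves order.

Next, $x\in\dom(\theta_s(a)*\theta_s(b))$ if and only if $xa\in D_s$ and $yb\in D_s$ for all $y\preceq xa$. By (D2) and \eqref{eq:step}, this is equivalent to $xab\in D_s$. Let $x$ be such a point. If $y\preceq xa$ and $z\preceq yb$, then $z\preceq xab$ by \eqref{eq:step}. If $z\preceq xab$, then $y=xa$ witnesses $(x,z)\in\theta_s(a)\comp\theta_s(b)$. So $\theta_s(a)*\theta_s(b)=\theta_s(ab)$.

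Finally, $(1,s)\in\theta_s(s)$. If $(1,s)\in\theta_s(t)$, there is a chain of steps from $s$ to $t$. Each step $(uw,vw)$ preserves the property of lying above $s$, by transitivity if $w=1$ and by \eqref{eq:star} otherwise. So $s\leq t$. The disjoint union of the $\theta_s$, for $s\in A$, is therefore a representation. It has $\sum_s(|D_s|+1)$ points.
\end{proof}

To express \eqref{eq:star} in first-order logic, let $\phi_0(s,x)$ be $x=s$ and define
\begin{align*}
\psi_n(s,x,w)&:\quad \exists u\,(u=xw\wedge\phi_n(s,u)),\\
\phi_{n+1}(s,x)&:\quad \exists u\,(u\leq x\wedge\phi_n(s,u))\ \vee\ \exists w\,\psi_n(s,x,w)\\
&\qquad\vee\ \exists u\exists w\,\bigl(x=uw\wedge\phi_n(s,u)\wedge\exists x\,(u\leq x\wedge\psi_n(s,x,w))\bigr),\\
\mathrm{ax}_n&:\quad \forall s,u,x,w\,\bigl((s\leq uw\wedge u\leq x\wedge\psi_n(s,x,w))\rightarrow s\leq xw\bigr).
\end{align*}
Here $\phi_n(s,u)$ is obtained from $\phi_n(s,x)$ by interchanging $u$ and $x$ everywhere. The three disjuncts apply (D1)--(D3), so $\phi_n(s,x)$ defines the $n$th stage in the generation of $D_s$. In a finite structure there are at most $|A|$ different stages. This proves the following.

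\begin{cor}\label{cor:ax}
Partial order, associativity, right monotonicity and $\{\mathrm{ax}_n:n<\omega\}$ form an axiomatisation of $R(\subseteq,*)$ in four variables. Representability of finite structures is decidable in polynomial time.
\end{cor}

\subsection{The size of the base}

\begin{thm}\label{thm:size}
For each $m\geq1$, some member of $R(\subseteq,*)$ with at most $9m+6$ elements has no representation on fewer than $m^2$ points.
\end{thm}
\begin{proof}
Take distinct points $x_i,y_{ij},z_i$ ($i,j<m$) and $o$, and the $4m+3$ relations
\begin{align*}
p_j&=\{(x_i,y_{ij}):i<m\}, & p&=p_0\cup\{(x_i,o):i<m\},\\
u_i&=\{(y_{ij},z_i):j<m\}, & u&=\textstyle\bigcup_i u_i,\\
v_j&=\{(y_{ij},z_j):i<m\}, & v&=\textstyle\bigcup_j v_j, \qquad w_i=\{(z_i,o)\}.
\end{align*}
Every product beginning with $p$ is empty. The non-empty products are
\[
p_0u,\quad p_0u_i,\quad p_jv=p_jv_j,\quad uw_i=u_iw_i,\quad vw_j=v_jw_j,\quad p_0uw_i,\quad p_0vw_0 .
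\]
With the empty relation, which we call $0$, this gives at most $9m+6$ elements. Put $e_i=\{(x_i,o)\}$, so that $e_i=p_juw_i\leq p_jvw_j$ for all $i,j$.

Let $\theta$ be any representation; note that $0^\theta$ need not be empty. Given $i$ and $j$, choose $(x,x')\in e_i^\theta\setminus0^\theta$. Since $e_i=p_0(uw_i)$, $p_0\leq p$ and $p(uw_i)=0$, Lemma \ref{lem:sound} shows that $0\notin D(x)$. So $p_j\in D(x)$ but $p_j0\notin D(x)$, and some $y\in p_j^\theta(x)$ has $0\notin D(y)$. As $p_juw_i$ and $p_jvw_j$ lie in $D(x)$, both $uw_i$ and $vw_j$ lie in $D(y)$.

In particular $u_i\in D(y)$. If $uw_{i'}\in D(y)$ for some $i'\neq i$, then (D3) gives $0=u_iw_{i'}\in D(y)$, which is false. So $y$ determines $i$, and in the same way it determines $j$.
\end{proof}

\subsection{Negative result: three variables are not enough}

The next two subsections use structures of one simple kind. A poset with a least element $0$ and a product is \emph{shallow} if it has disjoint sets of non-zero \emph{left} and \emph{right} elements such that
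\begin{itemize}
\item $xy=0$ unless $x$ is left and $y$ is right, and no product is left or right;
\item every right element is maximal;
\item if $0\neq u\leq v$ and $vw\neq0$, then $uw\neq0$.
\end{itemize}
All products of three elements are then $0$, and the structure is a right monotone semigroup. The non-zero elements form a closed set. So \eqref{eq:star} need only be checked when $s\neq0$, $u<v$ and $vw\neq0$. We call these instances \emph{critical}.

\begin{thm}\label{thm:three}
There are two structures with $16$ elements, exactly one of them in $R(\subseteq,*)$, that satisfy the same three-variable sentences.
\end{thm}
\begin{proof}
For $\epsilon\in\Z_2$, let $\mc A_\epsilon$ have the elements $0,r,r',t$ and $u_i,v_i,w_i,p_i,q_i,s_i$ for $i\in\Z_2$. The non-zero products, and the strict inequalities between non-zero elements, are
\[
u_iw_j=p_{i+j},\quad v_iw_j=q_{i+j},\quad r't=r;\qquad
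u_i<v_{i+\epsilon},\quad s_i<p_i,\quad s_i<q_i,\quad s_i<r,\quad r'<q_i .
\]
This structure is shallow. In a critical instance of \eqref{eq:star}, the two products are $p_k$ and $q_{k+\epsilon}$ for some $k$, and $s$ is $p_k$ or $s_k$. The set $\{p_k,u_0,u_1,v_0,v_1\}$ is closed, so the premise fails for $s=p_k$. But $D_{s_k}$ contains $r$, hence $r'$, hence $q_0$ and $q_1$. So \eqref{eq:star} says that $s_k\leq q_{k+\epsilon}$, and $\mc A_\epsilon$ is representable just when $\epsilon=0$.

Divide the six subscripted sorts into the groups $\{u,v\}$, $\{w\}$ and $\{p,q,s\}$. A map $\xi$ from a set $I$ of at most three sorts to $\Z_2$ is \emph{good} if
\begin{enumerate}
\item[(i)] $\xi_u\neq\xi_v$ whenever $u,v\in I$;
\item[(ii)] $\xi$ is constant on $I\cap\{p,q,s\}$;
\item[(iii)] the values of $\xi$ sum to $0$ whenever $I$ meets all three groups.
\end{enumerate}
Restrictions of good maps are good. A good map on at most two sorts extends to any further sort, since (i) and (ii) are vacuous whenever (iii) applies.

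Given a good map, put $\xi_p=\xi_u+\xi_w$ if $u,w\in I$, and $\xi_q=\xi_v+\xi_w$ if $v,w\in I$. By (iii) this agrees with any value already assigned in $\{p,q,s\}$. The sorts that now have values form a substructure together with $0,r,r',t$. Adding $\xi_x$ to the subscripts of each sort $x$ is an isomorphism from this substructure of $\mc A_0$ to the corresponding substructure of $\mc A_1$. So the second player wins the infinite three-pebble game by maintaining a good map on the pebbled sorts.
\end{proof}

\subsection{Negative result: the proposed axioms cannot be completed}

A \emph{Horn system} consists of finitely many propositions and rules $r$ of the form $i_r\wedge j_r\rightarrow k_r$. It is \emph{acyclic} if the propositions can be ordered so that each conclusion comes after its premises. Given a Horn system with $j_r\neq k_r$ for all $r$, let $\mc H$ consist of $0,t,t'$, the propositions, and elements $u_r,v_r,\alpha_r,\beta_r,\gamma_r$ for each rule. Its non-zero products are
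\[
u_rt=\alpha_r,\qquad v_rt'=\beta_r,\qquad u_rt'=\gamma_r .
\]
Its order has least element $0$ and is generated by
\[
u_r<v_r,\qquad i_r<\alpha_r,\qquad j_r<\beta_r,\qquad \gamma_r<k_r .
\]

\begin{lemma}\label{lem:horn}
$\mc H$ is shallow and satisfies all the quasi-equations \eqref{eq:HMS}. It is representable if and only if there is no rule $r$ for which $j_r$ is derivable from $k_r$.
\end{lemma}
\begin{proof}
Shallowness is immediate. The conclusion of \eqref{eq:HMS} is trivial unless $n\geq1$ and $s_0$ is a left element. In that case the premise fails, since no left element lies below a product.

In a critical instance of \eqref{eq:star}, we have $s=uw=\gamma_r$ and $vw=\beta_r$ for some $r$, and $\gamma_r\not\leq\beta_r$ because $j_r\neq k_r$. So $\mc H$ is representable if and only if $\beta_r\notin D_{\gamma_r}$ for all $r$.

Let $P$ be the set of propositions derivable from $k_r$. A closed set containing $i_{r'}$ and $j_{r'}$ contains in turn $\alpha_{r'},\beta_{r'},u_{r'},\gamma_{r'}$ and $k_{r'}$. So $P\subseteq D_{\gamma_r}$. On the other hand, the set
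\[
P\cup\{\gamma_r,u_r,v_r\}\cup\{\alpha_{r'},u_{r'},v_{r'}:i_{r'}\in P\}\cup\{\beta_{r'},v_{r'}:j_{r'}\in P\}\cup\{\gamma_{r'}:i_{r'},j_{r'}\in P\}
\]
is closed. Hence $\beta_r\in D_{\gamma_r}$ if and only if $j_r\in P$.
\end{proof}

\begin{thm}\label{thm:P}
Membership of finite structures in $R(\subseteq,*)$ is P-complete under logarithmic space reductions. No set of first-order sentences of bounded quantifier depth, taken together with the quasi-equations \eqref{eq:HMS}, defines $R(\subseteq,*)$, even among finite structures.
\end{thm}
\begin{proof}
Take an acyclic Horn system with distinct propositions $x,y$. Add a new proposition $o$ and the rule $o\wedge y\rightarrow x$. As $o$ is not a conclusion, the new rule is never used in a derivation from any $k_r$. By acyclicity and Lemma \ref{lem:horn}, the resulting structure $\mc H$ is representable if and only if $y$ is not derivable from $x$.

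The value problem for monotone circuits is P-complete \cite{Gol}. It reduces to this derivability problem: let $x$ stand for `true' and $y$ for the output, and use one rule for each conjunction or true input and two for each disjunction. With Corollary \ref{cor:ax}, this proves the first assertion.

For the second, take a digraph consisting of two disjoint directed paths of length $m$, with a rule $i\wedge i\rightarrow k$ for each edge $(i,k)$. Let $x$ be the start of the first path, and let $y$ be the end of either the first or the second. Exactly one choice makes $\mc H$ representable, and both make it satisfy \eqref{eq:HMS}. By the usual locality argument \cite[Chapter 4]{Lib}, the two pointed digraphs agree on all sentences of any given quantifier depth once $m$ is large. Now $\mc H$ is obtained from the pointed digraph by a fixed first-order interpretation, and every term with three or more factors evaluates to $0$. So sentences of bounded depth about $\mc H$ translate into sentences of bounded depth about the digraph, and cannot separate the two choices for large $m$.
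\end{proof}

\section{Results with the identity}\label{sec:with}

The arguments of this section tolerate some extra symbols. Let $\nabla$ denote the full relation on the base, and let $r\sqsubseteq t$ (\emph{demonic refinement}) mean that $\emptyset\neq r(x)\subseteq t(x)$ for all $x\in\dom(t)$. Fix any signature $S$ with
\[
(\subseteq,*,1')\ \subseteq\ S\ \subseteq\ (\subseteq,\sqsubseteq,*,1',\emptyset,\nabla).
\]
The identity lets us force a relation to be a function, and we use this to make every representation carry out a computation. Demonic composition lets us make long products empty, so that the structure stays small however long the computation is.

\subsection{Simulating trellis automata}

A \emph{trellis automaton} $M=(Q,\Sigma,\delta,F)$ has a finite set $Q$ of states, a non-empty set $\Sigma\subseteq Q$ of letters, a partial map $\delta\colon Q\times Q\rightarrow Q$, and a set $F\subseteq Q$. Write $\Lambda$ for the empty string. For a non-empty string $w$ over $\Sigma$, let $\lambda w$ and $\rho w$ be the results of deleting its last and its first letter, respectively.

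The \emph{state} of a one-letter string is that letter. A longer string $w$ has state $\delta(c,c')$ if $\lambda w$ and $\rho w$ have states $c$ and $c'$ and this value is defined. Otherwise it has no state. We say that $M$ \emph{accepts} if some string has its state in $F$. We say that $M$ \emph{settles} if it does not accept and there are $N\geq2$ and $b\in Q\setminus F$ such that $\delta(b,b)=b$ and every string of length $N$ has state $b$ or no state.

The \emph{symbols} of $M$ are $a,d,h,k,p,q,s,z$, together with $g_\sigma$ for $\sigma\in\Sigma$ and $e_c,\ell_c$ for $c\in Q$. An \emph{$M$-structure} is an $S$-structure in which the symbols can be assigned values so that $s\not\leq z$ and the following hold for all $c,c'\in Q$ and $\sigma\in\Sigma$. Products are bracketed to the left.
\begin{itemize}
\item[(H1)] $1'\leq pq$ and $qp\leq1'$.
\item[(H2)] $s,z,e_c,\ell_c\leq1'$.
\item[(H3)] $had\leq ap$.
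\item[(H4)] $e_c\leq hadk$ and $e_ca\leq a\ell_c$.
\item[(H5)] $\ell_c\,p\,e_{c'}\leq d\,e_{\delta(c,c')}\,h$, whenever $\delta(c,c')$ is defined.
\item[(H6)] $s\leq g_\sigma e_\sigma h$ and $g_\sigma\leq ad$.
\item[(H7)] $zh\leq hz$, and $e_c\leq z$ whenever $c\in F$.
\end{itemize}

\subsection*{Non-representable structures}

\begin{lemma}\label{lem:accept}
If $M$ accepts, then no $M$-structure is representable.
\end{lemma}
\begin{proof}
Suppose that binary relations satisfy (H1)--(H7). We show that $s\subseteq z$.

First, $p$ is a function. Indeed $1'\subseteq p*q$ makes $p$ left total, so $q\comp p=q*p\subseteq1'$. For each $x$ there is $y$ with $(x,y)\in p$ and $(y,x)\in q$. If also $(x,y')\in p$, then $(y,y')\in q\comp p$, so $y=y'$.

Let $(o,o)\in s$ and put $x_\Lambda=o$. By induction on length we find, for each string $w$ with a state $c$, a point $x_w$ such that
\[
(x_w,x_w)\in e_c,\qquad (x_{\lambda w},x_w)\in a\comp d,\qquad (x_w,x_{\rho w})\in h .
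\]
For one-letter strings, use (H6). Now let $u=\lambda w$ and $v=\rho w$ have states $c$ and $c'$, with $c''=\delta(c,c')$ defined. Since $\rho u=\lambda v$, we have $(x_u,x_v)\in h\comp a\comp d$. By (H4), $x_u\in\dom(h*a*d)$, so $(x_u,x_v)\in h*a*d$. By (H3) there is $y$ with $(x_u,y)\in a$ and $(y,x_v)\in p$. The second part of (H4) gives $(y,y)\in\ell_c$. As $\ell_c$ and $p$ are partial functions, (H5) gives
\[
(y,x_v)\in\ell_c\comp p\comp e_{c'}=\ell_c*p*e_{c'}\subseteq d\comp e_{c''}\comp h .
\]
The intermediate point on the right is the required $x_w$.

Choose $w$ with its state in $F$. Then $(x_w,x_w)\in z$ by (H7). Since $z\comp h=z*h\subseteq h\comp z$, the same holds for $x_{\rho w},x_{\rho\rho w},\ldots$, and finally for $x_\Lambda=o$.
\end{proof}

\subsection*{Representable structures}

Suppose that $M$ settles, with parameters $N$ and $b$. Let $V$ be the set of strings of length at most $N$, and $E$ the set of non-empty strings of length at most $N+1$. For $w\in E$, put $\mu w=w$ if $|w|\leq N$, and $\mu w=\lambda w$ otherwise. Define a partial map $\chi\colon V\rightarrow Q\setminus F$ as follows: $\chi v$ is the state of $v$, if any, when $1\leq|v|<N$; it is $b$ when $|v|=N$; and it is undefined at $\Lambda$. Then, for $w,w'\in E$,
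\begin{itemize}
\item[(F1)] if $\rho w=\lambda w'$, there is $w''\in E$ with $\lambda w''=\mu w$ and $\rho w''=\mu w'$;
\item[(F2)] if $\delta(\chi\lambda w,\chi\rho w)$ is defined, it equals $\chi\mu w$.
\end{itemize}
For (F1), let $w''$ be $w$ followed by the last letter of $w'$ if $|w|\leq N$, and let $w''=w$ otherwise. For (F2), use the definition of states when $|w|<N$, and the two properties of $b$ when $|w|=N$ and $|w|=N+1$.

Let $Z$ be the disjoint union of $V$, a copy $\{\hat w:w\in E\}$ of $E$, and three points $\bot_1,\bot_2,\bot_3$. With $w$ ranging over $E$, interpret the symbols on $Z$ by
\begin{align*}
a&=\{(\lambda w,\hat w)\}\cup\{(x,\bot_2):x\in V\cup\{\bot_3\}\},\\
d&=\{(\hat w,\mu w)\}\cup\{(\bot_2,\bot_1)\},\\
h&=\{(\mu w,\rho w)\}\cup\{(x,\bot_3):x\in V\},\\
p&=\{(\hat w,\rho w)\}\cup\{(\bot_2,\bot_1)\}\cup\{(x,x):x\in V\cup\{\bot_1,\bot_3\}\},\\
e_c&=\{(v,v):\chi v=c\},\qquad \ell_c=\{(\hat w,\hat w):\chi\lambda w=c\}\cup\{(\bot_2,\bot_2)\},\\
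s&=\{(\Lambda,\Lambda)\},\qquad g_\sigma=\{(\Lambda,\sigma)\},\qquad z=\emptyset,\qquad k=Z\times Z,
\end{align*}
and let $q$ be the converse of $p$. The \emph{value} of a word in the symbols is the demonic product of these relations, the empty word having value $1'$. The values form a concrete $S$-structure $\mc B_M$ on the finite base $Z$.

\begin{lemma}\label{lem:model}
$\mc B_M$ is an $M$-structure.
\end{lemma}
\begin{proof}
The relations $p,q,k$ satisfy $\dom(p)=\dom(k)=Z$ and $\ran(p)=\dom(q)$. Also $\ran(h)\subseteq\dom(a)$ and $\ran(a)\subseteq\dom(d)$. So $pq$, $qp$, $ad$, $ap$, $had$ and $hadk$ are angelic products. So are the products in (H5) and the product $g_\sigma e_\sigma h$, since all their factors but the last are partial functions.

(H1) holds because $p$ is a total function with converse $q$. For (H3), consider a path labelled $h,a,d$. It starts at some $x\in V$. If it meets some $\bot_i$, then it ends at $\bot_1$, and $(x,\bot_1)\in a\comp p$. Otherwise it has the form $\mu w,\ \rho w=\lambda w',\ \hat w',\ \mu w'$, and (F1) gives $(\mu w,\mu w')\in a\comp p$.

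For (H4), note that $hadk=V\times Z$, and that $a(v)\subseteq\dom(\ell_c)$ whenever $\chi v=c$. The left side of (H5) consists of the pairs $(\hat w,\rho w)$ with $\chi\lambda w=c$ and $\chi\rho w=c'$. By (F2), the point $\mu w$ witnesses that such a pair lies in the right side. For (H6), use the paths $\Lambda,\sigma,\Lambda$ and $\Lambda,\hat\sigma,\sigma$. Finally (H2), (H7) and $s\not\subseteq z$ are immediate, since $e_c=\emptyset$ for $c\in F$.
\end{proof}

The points $\bot_i$ keep $\mc B_M$ small, independently of $N$. Put $L=200$, and call a word \emph{short} if it has length at most $L$. By a \emph{subword} we mean a subsequence.

\begin{lemma}\label{lem:short}
Every word has a short subword with the same value in $\mc B_M$.
\end{lemma}
\begin{proof}
We use repeatedly that if two prefixes of a word have the same value, the symbols between them may be deleted. Call $a,d,h,g_\sigma$ \emph{moving} symbols and $s,z,e_c,\ell_c$ \emph{tests}. A \emph{block} is a word in $p$, $q$ and tests.

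\emph{Blocks.} The \emph{mode} of a block is $1'$ if it contains neither $p$ nor $q$. Otherwise it is $p$ or $p\comp q$, according as the last of these two symbols in the block is $p$ or $q$. Each mode $r$ satisfies $r\comp p=p$, and $p$ is the identity on $\dom(q)$. It follows by induction that the value of a block is the restriction of its mode to some domain. Appending a symbol $y$ to a block of mode $r$ intersects that domain with $\{x:r(x)\subseteq\dom(y)\}$.

Read a block from left to right. For each mode, keep track of the intersection of the domains of the symbols so far appended in that mode. The function $p$ is total, and the domains of two different tests meet within $\{\bot_2\}$. So this intersection shrinks at most four times: once for $q$ and three times for tests. There are three modes, so the prefixes of the block have at most $13$ domains and at most $39$ values. The block can therefore be cut down to length at most $38$.

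\emph{Words without $k$.} Give $\bot_i$ rank $i$, the non-empty strings in $V$ rank $4$, and $\Lambda$ and all $\hat w$ rank $5$. Every point in the domain of a moving symbol has a successor of smaller rank. Every point in the domain of $p$, $q$ or a test has a successor of no greater rank. By \eqref{eq:prod}, from any point in the domain of a word without $k$ we can follow such successors through the whole word. So if the word has five or more moving symbols then its value is empty, as is that of a subword formed by five of them. Otherwise it consists of at most four moving symbols and five blocks, and can be cut down to length at most $4+5\cdot38=194$.

\emph{Words beginning with $k$.} Only $p$ and $k$ are left total, and only $p$, $q$ and $k$ have $\bot_1$ in their domains. Since $\bot_1\in\ran(p)$, the value of a word beginning with $k$ is $Z\times Z$, $Z\times\ran(p)$ or $\emptyset$. So such a word can be cut down to length at most $3$.

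To finish, split an arbitrary word just before its first $k$, if it has one.
\end{proof}

\subsection{Negative result: representability is undecidable}

\begin{thm}\label{thm:undec}
No decidable class of finite $S$-structures contains all those with a finite representation and is contained in $R(S)$. In particular, representability and finite representability are both undecidable for finite $(\subseteq,*,1')$-structures.
\end{thm}
\begin{proof}
Let $K_0,K_1$ be disjoint, recursively enumerable, recursively inseparable sets. Given $n$, construct a Turing machine that starts on a blank two-way tape and searches for $n$ in both sets. If it finds $n$ in $K_1$ it writes a special symbol. If it finds $n$ in $K_0$ it erases its tape and stops.

Encode the machine as a cellular automaton in the usual way, letting the head disappear when it stops. We obtain a finite set $C$, a rule $f\colon C^3\rightarrow C$, a blank $b$ with $f(b,b,b)=b$, and symbols $c_0,c_1\neq b$. At time $0$, cell $0$ holds $c_0$ and all other cells are blank. If $n\in K_1$, then $c_1$ appears at some positive time. If $n\in K_0$, then $c_1$ never appears and all cells are eventually blank.

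Let $\Sigma=\{\triangleleft,\#,\triangleright\}$, $F=\{c_1\}$ and $Q=\Sigma\cup C\cup C^2$, where the pair $(b,b)$ is identified with $b$. For $x,y,x'\in C$ put
\begin{gather*}
\delta(\triangleleft,\triangleleft)=\delta(\triangleright,\triangleright)=(b,b),\qquad \delta(\triangleleft,\#)=(b,c_0),\qquad \delta(\#,\triangleright)=(c_0,b),\\
\delta(x,y)=(x,y),\qquad \delta((x,y),(y,x'))=f(x,y,x').
\end{gather*}
The clauses overlap only at $\delta(b,b)=b$. The strings with a state are the non-empty factors of $\cdots\triangleleft\triangleleft\,\#\triangleright\triangleright\cdots$, where we place $\#$ at cell $0$. For $t\geq1$, the state of the factor of length $2t+1$ centred at cell $i$ is the content of that cell at time $t$. Factors of even length have states in $C^2$. So this automaton $M$ accepts if $n\in K_1$ and settles if $n\in K_0$.

Suppose that $\mc K$ is a class as in the statement. If $M$ has $m$ symbols, list all $M$-structures with at most $(m+1)^L$ elements, up to isomorphism, and test whether any is in $\mc K$. The answer is no if $n\in K_1$, by Lemma \ref{lem:accept}. It is yes if $n\in K_0$, by Lemmas \ref{lem:model} and \ref{lem:short}. This separates $K_0$ from $K_1$ recursively, a contradiction.
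\end{proof}

\begin{cor}
Some finite member of $R(S)$ has no finite representation. No computable function of the size of a finitely representable $S$-structure bounds the size of its smallest base. No sentence of second-order or higher-order logic defines $R(S)$.
\end{cor}
\begin{proof}
Finite representability is recursively enumerable. So is non-representability of a finite structure, since it amounts to the unsatisfiability of a first-order sentence. If the first assertion failed, both would therefore be decidable. A computable bound would decide finite representability. Finally, the truth of a higher-order sentence in a finite structure is decidable.
\end{proof}

\subsection{Negative result: no finite number of variables is enough}

Undecidability alone does not exclude an infinite set of axioms in finitely many variables. To exclude this we apply the construction to an automaton with many symmetries. Let $C^n_{\infty\omega}$ be $n$-variable first-order logic extended by infinite conjunctions and by the quantifiers `there exist at least $i$'.

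\begin{thm}\label{thm:nfv}
For every $n$ there are finite $S$-structures $\mc B$ and $\mc C$, satisfying the same sentences of $C^n_{\infty\omega}$, such that $\mc B$ has a finite representation and $\mc C$ has no representation. In particular, $R(\subseteq,*,1')$ has no first-order axiomatisation in finitely many variables.
\end{thm}
\begin{proof}
\emph{Two automata.} Fix $m>2L(2n+6)$, and call $1,\ldots,m$ \emph{sites}. A \emph{letter at site $i$} is a pair $(i,f)$, where $f$ maps the other sites to $\Z_2$. Its \emph{parity} is the sum of the values of $f$. Letters $(i,f)$ and $(j,f')$ are \emph{adjacent} if $i\neq j$ and $f(j)=f'(i)$. For $\epsilon\in\Z_2$, let $\Sigma_\epsilon$ consist of the letters of parity $\epsilon$ at site $1$ and those of parity $0$ at the other sites. The zero functions give $m$ pairwise adjacent letters of $\Sigma_0$. There are no such letters in $\Sigma_1$, since the parities of $m$ pairwise adjacent letters sum to $0$.

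The states of $M_\epsilon$ are $b$ and the triples $(\sigma,\tau,t)$ with $\sigma,\tau\in\Sigma_\epsilon$ and $1\leq t\leq m$. We identify $\sigma$ with $(\sigma,\sigma,1)$, and let $F$ consist of the triples with $t=m$. The transitions are $\delta(b,b)=b$ and
\[
\delta((\sigma,\sigma',t),(\tau',\tau,t))=(\sigma,\tau,t+1)\qquad\text{if $t<m$ and $\sigma,\tau$ are adjacent}.
\]
By induction, a string has a state just when its entries are pairwise adjacent. The state then records its first letter, last letter and length. So $M_0$ accepts, and $M_1$ settles with $N=m$. Let $\mc B=\mc B_{M_1}$.

\emph{Translations.} The graphs on the set of sites form an abelian group under symmetric difference. A graph $\xi$ acts on a letter $(i,f)$ by changing $f(j)$ for each edge $\{i,j\}$ of $\xi$. This preserves sites and adjacency, and adds the degree of $i$ to the parity. We extend the action to states, symbols and words through the letters that they mention.

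Let $G$ be the subgroup of graphs with all degrees even. It acts by automorphisms on both automata, and hence on the base of $\mc B$, commuting with $\lambda,\mu,\rho$ and $\chi$. So it acts by automorphisms on $\mc B$, with $\eta\in G$ sending the value of $\alpha$ to the value of $\eta\alpha$.

Let $T_1=G$, and for $j\neq1$ let $T_j$ be the coset of $G$ containing the single edge $\{1,j\}$. Each $\xi\in T_j$ maps the symbols of $M_0$ that do not mention site $j$ bijectively onto those of $M_1$. Given a tuple $\bar\alpha$ of words of $M_0$, a \emph{translation} for $\bar\alpha$ is a member $\xi$ of some $T_j$ such that $\bar\alpha$ does not mention $j$. We write $\xi\bar\alpha$ also for the resulting tuple of values in $\mc B$. A short word mentions at most $2L$ sites, so any $2n+6$ short words have a translation.

The $G$-orbit of $\xi\bar\alpha$ does not depend on the translation. For let $\xi\in T_j$ and $\xi'\in T_{j'}$ be two translations. If $j\neq j'$, adding the edge $\{j,j'\}$ to $\xi$ moves it into $T_{j'}$ without changing its action on $\bar\alpha$. So we may assume $j=j'$, and then $\xi$ and $\xi'$ differ by a member of $G$.

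\emph{The structure $\mc C$.} Call an atomic statement about words of $M_0$ \emph{true} if the words have a translation and the statement holds in $\mc B$ of their translates. By the previous paragraph the choice of translation is immaterial. Translating three or four words together shows that true equality is an equivalence relation on short words, and that it respects $\leq$ and $\sqsubseteq$. Let $\mc C$ be the finite set of its classes $[\alpha]$, with the induced relations.

For short $\alpha,\beta$, Lemma \ref{lem:short} provides a short subword $\gamma$ of $\alpha\beta$ such that $\alpha\beta=\gamma$ is true. Put $[\alpha][\beta]=[\gamma]$. This is well defined, as one sees by translating six words together. Interpret $1',\emptyset,\nabla$, when present, by the empty word, $z$ and $k$. The value of a term at $[\bar\alpha]$ is named by a short word that mentions only sites mentioned by $\bar\alpha$. So induction on terms gives, for every atomic formula $\varphi$ and every translation $\xi$ for a tuple $\bar\alpha$ of short words,
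\begin{equation}\label{eq:transfer}
\mc C\models\varphi([\bar\alpha])\iff\mc B\models\varphi(\xi\bar\alpha).
\end{equation}
Each inequality in (H1)--(H7) for $M_0$ mentions at most four sites, and a translation turns it into one of the inequalities for $M_1$. Also $s\not\leq z$ in $\mc B$. By \eqref{eq:transfer}, $\mc C$ is an $M_0$-structure. By Lemma \ref{lem:accept}, it is not representable.

\emph{Equivalence.} Since the group of graphs is abelian, $G$ acts on $\mc C$ by $\eta[\alpha]=[\eta\alpha]$. For $r\leq n$ and each $r$-tuple $\bar\alpha$ of short words, let the $G$-orbit of $[\bar\alpha]$ in $\mc C^r$ \emph{correspond} to the $G$-orbit of $\xi\bar\alpha$ in $\mc B^r$, where $\xi$ is a translation for $\bar\alpha$. Every orbit in $\mc B^r$ occurs, because its members are named by short words, and these together omit some site. If $\xi$ is a common translation for two such tuples $\bar\alpha,\bar\beta$, and $\eta\in G$, then
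\[
\eta[\bar\alpha]=[\bar\beta]\iff\eta\xi\bar\alpha=\xi\bar\beta .
\]
So the correspondence is a bijection of orbits. Taking $\bar\beta=\bar\alpha$ shows that corresponding orbits have the same stabiliser, and hence the same size. The correspondence clearly commutes with deleting and permuting coordinates.

If an orbit $O$ of $(r+1)$-tuples projects onto the orbit $O'$ of $r$-tuples, then each member of $O'$ has exactly $|O|/|O'|$ extensions in $O$. Hence, if $r<n$ and $\bar x\in\mc C^r$, $\bar y\in\mc B^r$ lie in corresponding orbits, there is a bijection $\pi\colon\mc C\rightarrow\mc B$ such that $(\bar x,x)$ and $(\bar y,\pi x)$ lie in corresponding orbits for every $x$. It follows by induction on formulas, with \eqref{eq:transfer} for the atomic case and $\pi$ for the quantifiers, that tuples in corresponding orbits satisfy the same formulas of $C^n_{\infty\omega}$. The case $r=0$ is the theorem.
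\end{proof}

For $n\geq4$, Corollary \ref{cor:ax} shows that the $(\subseteq,*)$-reduct of $\mc C$ is representable. So the only obstruction to representing the $(\subseteq,*,1')$-reduct is the requirement that $1'$ be the true identity relation.

\section{Open problems}

Theorems \ref{thm:rep} and \ref{thm:size} determine the worst-case size of the base for $R(\subseteq,*)$ only up to a constant factor. We do not know the best constant.

Section \ref{sec:with} uses demonic composition to make long products empty, and so does not apply as it stands to $R(\subseteq,\comp,1')$. Nor does it cover signatures containing union, for which Lemma \ref{lem:short} no longer bounds the generated structure. It would be interesting to know whether the construction can be adapted to give Theorem \ref{thm:nfv} for $R(\subseteq,\comp,1')$ or for $R(\sqsubseteq,*,1')$.

\end{document}
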